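# Scaling laws for the survival probability in the nearly circular lemon billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive scaling laws for the escape of particles from the lemon billiard when the shape parameter $B$ is small. When the hole size $h$ is also small, we prove that the survival probability after $n$ collisions converges to a function of $nh$ and $B/h^2$ only. This function is described by a harmonic oscillator kicked by a random lattice. For a fixed hole we compute the decay explicitly up to infinite time: a tail $A/n$ ends on a plateau of height proportional to $\sqrt B$. We also prove that the fraction of particles that never escape tends to zero, as $B,h\to0$, if and only if $B/h^2\to0$. In particular, stability islands keep a positive fraction of the phase space as the table approaches the circle.

## I. Introduction

A billiard describes a particle that moves in straight lines inside a table and reflects elastically at its boundary [1]. If a hole is opened in the boundary, the fraction of particles still inside becomes a probe of the dynamics. Open billiards are used in this way to model cavities and transport experiments [2].

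The decay depends on the geometry. In the circle, the survival probability has a tail inversely proportional to time, with a known amplitude [3]. The stadium has a similar tail, caused by bouncing ball orbits [4]. For integrable systems with a small hole, the whole curve has a scaling limit described by random lattices [5,6]. Much less is known when the phase space is mixed.

The lemon billiard [7] is a standard example of this last case. Its islands have been studied numerically [8,9], while rigorous work has concentrated on the hyperbolicity and ergodicity of asymmetric lemons [10,11]. Borin, Leonel and Oliveira [12] simulated the open symmetric lemon. For $B=0.1$ they fitted an escape rate $\kappa\sim h^z$, with $z=0.859$ for a hole at a corner and $z=1.054$ for a hole at the middle of an arc. For the second hole they found a tail $An^{-\gamma}$ with $\gamma\approx1.086$ and $A\sim h^{-1.276}$. They also observed a power law in $B$ that holds only for small $B$.

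In this paper, we determine the scaling laws of the small-$B$ regime, with proofs. We show that the dependences on $h$ and on $B$ are parts of a single law, and we obtain exact exponents and amplitudes. The main difficulty is that the corners make the map discontinuous. On the escape time scale they displace an orbit by as much as the size of the hole, so the results for integrable systems do not apply.

Section II presents the map and two estimates for it. Section III states the three theorems and their consequences, and Section IV concludes. The proofs are in Appendices A to D.

## II. Lemon Billiard

The table is the intersection of the unit discs centered at $(\pm B,0)$, and its perimeter is $\mathcal L=4\arccos B$. Let $s$ be the arc length measured counterclockwise from the lower corner. We use $x=s/\mathcal L$, lifted so that $0<x_{n+1}-x_n<1$. The corners are at $x\in\frac12\mathbb Z$. The angle between the outgoing velocity and the tangent is $\alpha\in(0,\pi)$, and the invariant probability measure is
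$$d\mu=\tfrac12\sin\alpha\,d\alpha\,dx .$$

Set $\sigma=1$ on the right arc and $\sigma=-1$ on the left arc. Let $\theta=2\pi x-\pi/2+O(B)$ be the polar angle of the collision point about the center of its arc. The angular momentum of a chord about that center is $\cos\alpha$. Comparing the angular momenta about the two centers gives the exact map
$$\cos\alpha_{n+1}-\cos\alpha_n=B(\sigma_{n+1}-\sigma_n)\cos(\theta_n+\alpha_n),\qquad \theta_{n+1}=\theta_n+\alpha_n+\alpha_{n+1}.\tag{1}$$

We need two functions of period $1/2$:
$$f(x)=-\cos2\pi x\quad(0<x<\tfrac12),\qquad g(x)=|\sin2\pi x| .$$
The function $f$ is odd. It satisfies $f'=2\pi g$ between corners and jumps by $-2$ at each corner. The mean of $g$ is $2/\pi$.

**Lemma 1.** (a) Uniformly over all orbits, both $\alpha_n$ and $\alpha_{n+1}$ equal $\pi(x_{n+1}-x_n)+O(B)$. Hence $x_n=x_0+n\alpha_0/\pi+O(Bn^2)$.

(b) Fix $\eta>0$. If $\alpha_0\in[\eta,\pi-\eta]$, $B$ is small and $Bn^2$ is bounded, then
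$$x_n=x_0+nv-\frac{2B}{\pi}\sum_{j<n}(n-j)f(x_j)-\frac B\pi\cot\alpha_0\sum_{j<n}g(x_j)+O(B),\tag{2}$$
where $v=\alpha_0/\pi+O(B)$ does not depend on $n$.

The coefficient of $f$ in Eq. (2) does not depend on $\alpha_0$. This is why one scaling variable will describe the whole phase space. The next lemma lets us label orbits by their mean frequency.

**Lemma 2.** Fix $\eta>0$, let $Bm^2$ be small, and put $\omega=(x_m-x_0)/m$. For fixed $x_0$, the map $\alpha_0\mapsto\omega$ is injective on the part of $[\eta,\pi-\eta]$ where it is defined. The image under $(x_0,\alpha_0)\mapsto(x_0,\omega)$ of $\mu$ restricted to these angles is at most $(1+O(Bm^2))\mu_0$, where
$$d\mu_0=\tfrac\pi2\sin(\pi\omega)\,d\omega\,dx_0 .$$

## III. Survival Probability

Let the hole $H$ have length $h$ and be centered at $x=\xi$. The two holes of Ref. [12] are $\xi=1/2$ and $\xi=3/4$. The survival probability is
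$$P(n)=\mu\{x_j\notin H\text{ for }0\le j<n\},$$
and $P(\infty)$ is its limit. We define
$$N=\frac{\mathcal L}{h},\qquad \Omega=N\sqrt{\frac{8B}{\pi}}\simeq\frac{\sqrt{32\pi B}}{h}.$$

### A. Small holes

We first describe the limiting model. Write $e(y)=e^{2\pi iy}$, and let $\Gamma(b)$ be the principal congruence subgroup of level $b$. Choose a matrix $M$ and a vector $\boldsymbol\xi$ as follows.

- If $\xi$ is rational with denominator $b$, then $M$ is Haar distributed on $\Gamma(2b)\backslash SL(2,\mathbb R)$ and $\boldsymbol\xi=(0,\xi)$.
- If $\xi$ is irrational, then $M$ is Haar distributed on $\Gamma(2)\backslash SL(2,\mathbb R)$ and $\boldsymbol\xi$ is uniform on $[0,1)^2$.

With $\zeta$ uniform on $\mathbb R^2/\mathbb Z^2M$, set
$$\Lambda=(\mathbb Z\times\tfrac12\mathbb Z)M+\zeta,\qquad \Lambda_H=(\mathbb Z^2+\boldsymbol\xi)M+\zeta .$$
These are the space-time positions $(u,z)$ of the corners and of the hole, seen from a uniformly rotating frame.

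Let $\Lambda^*$ be the dual of the lattice $\Lambda-\zeta$. For $\varepsilon>0$, put $\Pi_\varepsilon\phi(t)=\phi(t)-t\phi(\varepsilon)/\varepsilon$ and
$$W_\varepsilon(t)=\Omega^2\sum_{k\in\Lambda^*\setminus0}\frac{e(-k\cdot\zeta)}{2\pi ik_2}\,\Pi_\varepsilon\!\left[\frac{e(k_1t)-1}{(2\pi ik_1)^2}\right].\tag{3}$$
This series converges in probability, uniformly on bounded time intervals. Let $Y_\varepsilon$ be the solution of
$$Y(t)=W_\varepsilon(t)-\Omega^2\!\int_0^t(t-u)Y(u)\,du+\frac{\Omega^2}2\sum_{\substack{(u,z)\in\Lambda\\0<u<t}}(t-u)\big[\mathbf 1_{z<Y(u)}-\mathbf 1_{z<0}\big].\tag{4}$$
It is an oscillator of frequency $\Omega$ that is kicked according to the side on which it passes each corner. The parameter $\varepsilon$ only serves to select the rotating frame. Finally, define
$$F_{\xi,\varepsilon}(t,\Omega)=\operatorname{Prob}\{|Y_\varepsilon(u)-z|\ge\tfrac12\text{ for all }(u,z)\in\Lambda_H\text{ with }0<u<t\}.$$

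**Theorem 1.** For every $\xi$, the limit $F_\xi=\lim_{\varepsilon\to0}F_{\xi,\varepsilon}$ exists and is continuous in $(t,\Omega)$. For all finite $T$ and $\Omega_0$,
$$\lim_{h\to0}\ \sup_{\Omega\le\Omega_0}\ \sup_{n\le TN}\big|P(n)-F_\xi(n/N,\Omega)\big|=0 .\tag{5}$$
The function $F_\xi$ is convex in $t$, and $F_\xi(t,\Omega)=1-t+o(t)$ as $t\to0$. Equation (5) also holds, with the same $F_\xi$, for initial conditions uniform in $(s,\alpha)$.

Thus $P$ is asymptotically invariant under
$$(h,\,B,\,n)\mapsto(\lambda h,\ \lambda^2B,\ n/\lambda).$$
The rate $\kappa=-n^{-1}\ln P(n)$, measured at a fixed value of $n/N$, is asymptotically $h$ times a function of $B/h^2$. Any power law $\kappa\propto h^zB^{z'}$ valid in this regime must therefore satisfy
$$z+2z'=1 .$$
This links the two dependences that were fitted separately in Ref. [12]. The initial rate is $h/\mathcal L$ for every position of the hole.

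The position enters $F_\xi$ only through the denominator of $\xi$, and all irrational positions give the same function. For $\Omega=0$ we have $Y_\varepsilon=0$ and recover the law of the circle, which decays as $2/(\pi^2t)$ [13].

### B. Holes of fixed size

Now fix $h<\pi$ and put $w=h/2\pi$. Long-lived orbits stay near rotations by $p/q$ with $q<1/w$. Let $Q=q$ for even $q$ and $Q=2q$ for odd $q$. Divide the line into wells with endpoints in $\mathbb Z/Q$. In the well with center $x^*$, consider the pendulum
$$\psi''=-\frac{\nu_q^2}{2\pi}\sin2\pi(\psi-x^*),\qquad \nu_q^2=\frac{8}{Q\sin(\pi/Q)} .\tag{6}$$
The velocity is continuous when a trajectory passes from one well to the next.

Let $H_q=\xi+\mathbb Z/q+(-w/2,w/2)$. Let $A_q(\tau)$ be the area of the set of initial data $(\psi,\psi')\in[0,1/q)\times\mathbb R$ whose trajectories avoid $H_q$ during $[0,\tau]$. Define
$$G(\tau)=\sum_{2\le q<1/w}q\,S_q\,A_q(\tau),\qquad S_q=\frac\pi2\sum_{\substack{0<p<q\\ \gcd(p,q)=1}}\sin\frac{\pi p}{q}.$$

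**Theorem 2.** For fixed $h$, $\xi$ and $\tau_0>0$,
$$\lim_{B\to0}\ \sup_{\tau_0/\sqrt B\,\le n\le\infty}\big|B^{-1/2}P(n)-G(n\sqrt B)\big|=0 .\tag{7}$$
The function $G$ has the following properties.

(i) As $\tau\to0$, $\tau G(\tau)\to A(h)=\sum_{2\le q<1/w}S_q(1-qw)^2/q$. Moreover, $A(h)\sim4/(\pi h)$ as $h\to0$.

(ii) For $\tau\ge5$, $G(\tau)=G(\infty)$, and
$$A_q(\infty)=\sum_{x^*\bmod 1/q}\frac{2\sqrt2\,\nu_q}{\pi}\int_0^{d}\sqrt{\cos2\pi u-\cos2\pi d}\;du,\qquad d=\min\Big\{\frac1{2Q},\operatorname{dist}(x^*,H_q)\Big\}.\tag{8}$$

(iii) As $h\to0$, $G(\infty)\sim\sqrt{2/\pi}/h$ for both $\xi=1/2$ and $\xi=3/4$. For irrational $\xi$, the constant is multiplied by $5/8$.

So the tail has $\gamma=1$ and an amplitude $A\propto h^{-1}$ that does not depend on the position of the hole. The position matters at $n\sim B^{-1/2}$, where the tail ends. For the two holes of Ref. [12], letting first $B\to0$ and then $h\to0$ gives
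$$P(\infty)\sim\frac1h\sqrt{\frac{2B}{\pi}}\sim\frac{\Omega}{4\pi}.$$

### C. Particles that never escape

The plateau survives when $B$ and $h$ tend to zero together, even when $h\ll\sqrt B$.

**Theorem 3.** There is an absolute constant $c>0$ such that, if $B\to0$ and $\Omega\to\Omega_\infty\in(0,\infty]$, then for any position of the hole
$$\liminf P(\infty)\ge c\min(1,\Omega_\infty).$$
The trapped particles lie in Kolmogorov–Arnold–Moser (KAM) islands with periods of order $B^{-1/2}$.

It follows that $F_\xi(t,\Omega)\ge c\min(1,\Omega)$ for all $t$. Since $F_\xi(t,0)\to0$, the scaling function does depend on $\Omega$. Conversely, if $h\to0$ and $\Omega\to0$, then $P(\infty)\le P(\lfloor tN\rfloor)\to F_\xi(t,0)$ for every $t$. Therefore, as $B,h\to0$,
$$P(\infty)\to0\quad\Longleftrightarrow\quad B/h^2\to0 .$$
The case $\Omega_\infty=\infty$ also shows that the total measure of the islands of the closed billiard stays bounded away from zero as $B\to0$.

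## IV. Conclusion

We proved that escape from the nearly circular lemon billiard is governed by the variables $nh$ and $B/h^2$, and we identified the scaling function. For a fixed hole we found the decay explicitly, including the $1/n$ tail and the final plateau. We also showed that $B\sim h^2$ is the threshold for permanent trapping.

All these results are asymptotic as $B\to0$, and we give no rate of convergence. They neither confirm nor contradict the exponents fitted at $B=0.1$. The sticky approach to the plateau at fixed $B$, which is of lower order in Eq. (7), remains open.

## Appendix A: Expansion of the Map

In all appendices, $C$ and $c$ denote positive constants that may change from line to line.

**Proof of Lemma 1.** (a) A chord is the integral of the unit tangent over the shorter boundary arc joining its ends. The tangent direction differs by $O(B)$ from that of the unit circle, so the two integrals differ by $O(B)$ times the arc length. For the circle, the integral has modulus at least $2/\pi$ times the arc length. Hence the chord from $s$ to $s'$ has end angles and length
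$$\alpha,\alpha'=\tfrac12(s'-s)+O(B),\qquad \ell=2\sin\tfrac12(s'-s)+O(B).\tag{A1}$$
This proves (a).

(b) By (a), $\alpha_n=\alpha_0+O(Bn)$ stays away from $0$ and $\pi$. Put $f_n=\sigma_n\sin\theta_n=f(x_n)+O(B)$ and $g_n=\sigma_n\cos\theta_n=g(x_n)+O(B)$. Expanding Eq. (1), and using $\theta_n+\alpha_n=\theta_{n+1}-\alpha_{n+1}$, gives
$$\alpha_{n+1}-\alpha_n=-B\,[f_{n+1}+f_n+g_{n+1}\cot\alpha_{n+1}-g_n\cot\alpha_n]+O(B^2).$$
The corrected angle $a_n=\alpha_n+Bf_n+Bg_n\cot\alpha_n$ therefore obeys
$$a_{n+1}=a_n-2Bf_n+O(B^2).\tag{A2}$$
Insert this in $\theta_n-\theta_0=\sum_{j<n}(\alpha_j+\alpha_{j+1})$. Since $B^2n^2=O(B)$, we get
$$\theta_n-\theta_0=2na_0-4B\sum_{j<n}(n-j)f_j-2B\cot\alpha_0\sum_{j<n}g_j+O(B).$$
Dividing by $2\pi$ gives Eq. (2) with $v=a_0/\pi$. ∎

**Proof of Lemma 2.** Orbits satisfy $\partial_2\ell(s_{j-1},s_j)+\partial_1\ell(s_j,s_{j+1})=0$, where $\partial_1\ell=-\cos\alpha$ and $\partial_2\ell=\cos\alpha'$. Away from corners,
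$$\partial_{12}\ell=\frac{\sin\alpha\sin\alpha'}{\ell},\qquad \partial_{11}\ell=\frac{\sin^2\alpha}{\ell}-\sin\alpha,\qquad\partial_{22}\ell=\frac{\sin^2\alpha'}{\ell}-\sin\alpha' .$$
On the convex region where $s'-s$ stays away from $0$ and $\mathcal L$, Eq. (A1) gives
$$\partial_{12}\ell=\tfrac12\sin\tfrac12(s'-s)+O(B),\qquad \partial_{ii}\ell+\partial_{12}\ell=O(B).$$
When the $i$th argument increases through a corner, $\partial_i\ell$ jumps downward. It is continuous in the other argument.

Take two orbits with the same $s_0$ and with $\tilde\alpha_0>\alpha_0$. Put $\delta_j=\tilde s_j-s_j$, so that $\delta_0=0<\delta_1$. Let $c_j\ge c$ be the mean of $\partial_{12}\ell$ on the segment joining $(s_j,s_{j+1})$ to $(\tilde s_j,\tilde s_{j+1})$. Subtracting the two orbit equations, we find that $D_j=c_j(\delta_{j+1}-\delta_j)$ satisfies
$$D_j-D_{j-1}=O(B)\,\delta_j+J_j,\tag{A3}$$
where the corner term $J_j$ is nonnegative if $\delta_j>0$.

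Suppose that $j<m$ and that $D_0,\dots,D_{j-1}$ are positive, with maximum $D^*$. Then $0<\delta_i\le CmD^*$ for $1\le i\le j$. Summing Eq. (A3) from the index of the maximum gives $D_j\ge D^*(1-CBm^2)>0$. By induction $\delta_m>0$, which proves injectivity.

For infinitesimal variations we have $J_j=0$, $c_j=\frac12\sin\alpha_0+O(Bm)$ and $\delta_1=(2+O(B))\,d\alpha_0$. Equation (A3) then gives $\partial\omega/\partial\alpha_0=(1+O(Bm^2))/\pi$. Since also $\omega=\alpha_0/\pi+O(Bm)$, a change of variables completes the proof. ∎

**The map near a resonance.** Let $p/q$ be a reduced fraction that stays away from $0$ and $1$. Let $x^*$ be the center of a well and put $x^0_j=x^*+jp/q$. Freeze the signs $\sigma_j$ in Eq. (1) at their values at $x_j^0$. The resulting maps are analytic and preserve $\sin\alpha\,d\theta\,d\alpha$. They agree with the billiard map as long as each collision lies on the prescribed arc.

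Write $\theta_j=2\pi x_j^0-\pi/2+y_j$ and $a_j=\pi p/q+\sqrt B\,V_j$. Equations (1) and (A2) become
$$\begin{aligned}y_{j+1}&=y_j+2\sqrt B\,V_j+O(B),\\ V_{j+1}&=V_j-2\sqrt B\,[f(x_j^0)\cos y_j+g(x_j^0)\sin y_j]+O(B^{3/2}).\end{aligned}\tag{A4}$$
The errors are uniform on bounded complex sets.

Summing a geometric series gives, for $\psi$ in the well of $x^*$,
$$\frac1q\sum_{j<q}f(\psi+jp/q)=\frac{\nu_q^2}{4}\sin2\pi(\psi-x^*).\tag{A5}$$
In particular, $f(x_j^0)$ has mean zero and $g(x^0_j)$ has mean $\nu_q^2/4$.

## Appendix B: Proof of Theorem 1

Take a sequence with $h\to0$ along which $\Omega$ converges. Fix a small $\eta$, then a small $\varepsilon$, and let $T>\max(t,\varepsilon)$. Put $m=\lfloor\varepsilon N\rfloor$ and $\omega=(x_m-x_0)/m$, and write $\Pi=\Pi_{m/N}$. Sequences indexed by $n$ are regarded as piecewise linear functions of $n/N$.

Let $\mu_\eta$ be $\mu$ conditioned on $\alpha_0\in[\eta,\pi-\eta]$. By Lemma 2, the law of $(x_0,\omega)$ under $\mu_\eta$ is at most $(1+\Delta)\mu_0$, where $\Delta=\eta^2+C_\eta\varepsilon^2$.

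**Step 1: the lattices.** Put $x_n^0=x_0+n\omega$. The corners and the hole, seen from this rotation, form the sets
$$\Lambda_N=\{(n/N,\,N(i/2-x_n^0))\},\qquad \Lambda_{H,N}=\{(n/N,\,N(i+\xi-x_n^0))\},\qquad n,i\in\mathbb Z .$$
They have the form of Section III A, with $\boldsymbol\xi=(0,\xi)$, $\zeta=(0,-Nx_0)$ and
$$M=\begin{pmatrix}1&-\omega\\0&1\end{pmatrix}\begin{pmatrix}1/N&0\\0&N\end{pmatrix}.$$

We use the following equidistribution theorem [5, Sec. 5]. If $\omega$ has an absolutely continuous law, then $\mathbb Z^2M$ equidistributes in the space of unimodular lattices as $N\to\infty$. If $\boldsymbol\xi\notin\mathbb Q^2$, then $(\mathbb Z^2+\boldsymbol\xi)M$ equidistributes in the space of affine unimodular lattices.

This passes to the finite covers defined by $\Gamma(2b)$ and $\Gamma(2)$. Indeed, any limit measure on the cover projects to Haar measure, so it is absolutely continuous. It is also invariant under the horocycle flow, which is ergodic there, so it equals Haar measure.

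Adding $(U/N,0)$ to $\zeta$, with $U$ uniform on $[0,1)$, makes $\zeta$ exactly uniform on $\mathbb R^2/\mathbb Z^2M$. This shift tends to zero. Hence, under $\mu_0$, $(\Lambda_N,\Lambda_{H,N})$ converges in law to $(\Lambda,\Lambda_H)$.

**Step 2: the forcing.** Define
$$W_N=-\frac{\Omega^2}4\,\Pi\Big[\sum_{j<n}\frac{n-j}{N}f(x_j^0)\Big].$$
We have $f(x)=\sum_{l\neq0}\frac{4il}{\pi(4l^2-1)}e(2lx)$. To the mode $l$ associate the vector $k\in\Lambda_N^*$ with $k_2=2l/N$ and $k_1/N\equiv2l\omega \pmod 1$, where $|k_1|\le N/2$. This mode contributes to $W_N$ the term
$$\Omega^2\,\frac{4l^2}{4l^2-1}\,\frac{e(-k\cdot\zeta)}{2\pi ik_2}\,E_N(k_1,t),\qquad E_N=\Pi\Big[N^{-2}\sum_{j<n}(n-j)\,e(jk_1/N)\Big].$$
Summing the geometric series shows that, on $[0,T]$,
$$|E_N|\le C\min(1,k_1^{-2}),\qquad|\partial_tE_N|\le C\min(1,|k_1|^{-1}),$$
with $C=C(\varepsilon,T)$. For bounded $k_1$, $E_N$ converges uniformly to the factor $\Pi_\varepsilon[\cdots]$ of Eq. (3).

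Under $\mu_0$, each $k_1$ has density at most $C/N$. We bound the modes outside the box $|k_1|,|k_2|\le R$ in two groups.

For $|k_2|>R$ we use orthogonality in $x_0$. The expected squared $L^2[0,T]$ norm of the derivative of their sum is at most
$$\frac CN\sum_{|k_2|>R}k_2^{-2}\int\min(1,k_1^{-2})\,dk_1\le\frac CR .$$
This controls the supremum norm, since the sum vanishes at $t=0$.

For $|k_2|\le R<|k_1|$ we use $(\sum b_l)^{3/4}\le\sum b_l^{3/4}$. The expectation of the supremum norm of their sum, raised to the power $3/4$, is at most
$$\frac CN\sum_{|k_2|\le R}|k_2|^{-3/4}\int_{|k_1|>R}|k_1|^{-3/2}\,dk_1\le CR^{-1/4}.$$

The same bounds hold for the series (3). There we use orthogonality in $\zeta$ and Siegel's formula $\mathbb E\sum_{k\in\Lambda^*\setminus0}\phi(k)=\frac12\int\phi$ [14]. They apply to any subset of the omitted modes, so the series converges in probability, independently of the shape of the boxes.

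The sum over a fixed box is continuous at almost every $\Lambda$. By Step 1, under $\mu_0$,
$$(\Lambda_N,\Lambda_{H,N},W_N)\to(\Lambda,\Lambda_H,W_\varepsilon)\quad\text{in law}.\tag{B1}$$
The law of the lattices is invariant under $(u,z)\mapsto(u/\varepsilon,\varepsilon z)$. Hence $W_\varepsilon(\varepsilon\,\cdot)$ has the law of $\varepsilon W_1$, and
$$\|W_\varepsilon\|_{[0,\varepsilon]}\to0\quad\text{in probability as }\varepsilon\to0.\tag{B2}$$

**Step 3: bounds on the true orbit.** Put $Y_n=N(x_n-x_n^0)$, so that $Y_0=Y_m=0$. Put also $\phi_j=f(x_j)-f(x_j^0)$. Applying $\Pi$ to $N(x_n-x_0)$ in Eq. (2) gives $Y=W_N+Z+r$, where
$$Z_n=\frac{\beta n}N-\frac{\Omega^2}4\sum_{j<n}\frac{n-j}N\phi_j,\qquad r=-\frac{NB\cot\alpha_0}{\pi}\,\Pi\Big[\sum_{j<n}g(x_j)\Big]+O(1/N).$$
The slope $\beta$ is fixed by $Z_m=0$, and $r$ is uniformly bounded.

Let $Y^*=\max_{j\le m}|Y_j|$ and $D=\|W_N+r\|_{[0,m/N]}$. All jumps of $f$ are downward, so $\phi_j\le2\pi Y_j/N$ when $Y_j>0$. On a maximal run of indices in $[0,m]$ with $Y_j>0$, we therefore have
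$$Z_{j+1}-2Z_j+Z_{j-1}\ge-\frac{\pi\Omega^2Y^*}{2N^2}.$$
At the two indices adjacent to the run, $Y\le0$ and so $Z\le D$. Comparison with a parabola gives $Y_j\le2D+\frac\pi{16}\Omega^2\varepsilon^2Y^*$ on the run. Negative runs are treated in the same way. For $\Omega\varepsilon\le1$ we conclude that $Y^*\le3D$.

Next, $|\phi_j|$ is at most $2\pi|Y_j|/N$ plus twice the number of corners between $x_j^0$ and $x_j$. Hence
$$|\beta|\le\frac{\Omega^2}4\Big[2\pi\varepsilon Y^*+2\,\#\big(\Lambda_N\cap[0,\varepsilon]\times[-Y^*,Y^*]\big)\Big].\tag{B3}$$

The number of points of $\Lambda_N$ in $[0,T]\times[-R,R]$ is at most $C_\Lambda(1+R)$, where $C_\Lambda$ is bounded on compact sets of lattices. The slope of $Z$ at step $n$ is thus at most $|\beta|+C\,C_\Lambda(1+\max_{j\le n}|Y_j|)$. Gronwall's inequality now bounds $\|Y\|_{[0,T]}$ and the Lipschitz constant of $Z$ in terms of $C_\Lambda$ and $\|W_N\|_{[0,T]}$. By Eq. (B1) and the domination by $\mu_0$, these quantities are tight under $\mu_\eta$.

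The same Gronwall bound applies to Eq. (4). Only finitely many lattice points are then involved, and solving from one to the next gives a unique solution $Y_\varepsilon$.

**Step 4: passage to the limit.** For irrational $\omega$, Weyl's theorem gives $N^{-1}\sum_{j<tN}g(x_j^0)\to2t/\pi$, uniformly for $t\le T$. This holds in $\mu_0$-probability, and hence in $\mu_\eta$-probability. Since $g$ is Lipschitz, $Y$ is tight and $\Pi$ annihilates linear functions, we get $r\to0$ in probability.

Pass to a subsequence along which the lattices, $W_N$, $Y$ and $\beta$ converge jointly in law under $\mu_\eta$. The limit law of the lattices and the forcing is at most $1+\Delta$ times the law in Eq. (B1). The two laws therefore differ by at most $\Delta$ in total variation.

By invariance of $\mu$, the probability that one of the first $TN$ collisions is within $\delta/N$ of a corner or an edge of the hole is at most $C\delta$. This bound passes to the limit. So, outside an event of probability $C\delta$, the limit path $Y$ stays at vertical distance at least $\delta$ from the points of $\Lambda$ and of $\Lambda_H\pm(0,\frac12)$ with $0<u<T$. Since $\delta$ is arbitrary, $Y$ almost surely meets none of them. The numbers of corners crossed and the indicator of survival therefore converge.

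Now write
$$\phi_j=2\pi g(x_j^0)\frac{Y_j}N+O\Big(\frac{Y_j^2}{N^2}\Big)-2\,(\text{signed number of corners from }x_j^0\text{ to }x_j).$$
The mean of $2\pi g$ is $4$. Hence the limit $Y$ satisfies Eq. (4) with the extra term $\beta t$ on the right.

By Eq. (B3), $|\beta|\le\beta_\varepsilon$, where $\beta_\varepsilon$ is the right side of Eq. (B3) evaluated at $\Lambda$ and $Y^*=3\|W_\varepsilon\|_{[0,\varepsilon]}$. The expected number of points of $\Lambda$ in $[0,\varepsilon]\times[-1,1]$ is $4\varepsilon$. Together with Eq. (B2), this shows that $\beta_\varepsilon\to0$ in probability as $\varepsilon\to0$.

**Step 5: comparison with $Y_\varepsilon$.** As long as $Y$ and $Y_\varepsilon$ pass on the same side of every point of $\Lambda$, their difference is $\beta\sin(\Omega t)/\Omega$. Suppose that $|\beta|T<\delta$ and that $Y$ keeps the distance $\delta$ of Step 4. Then the two paths never separate by $\delta$, so they stay on the same sides and have the same fate. Therefore
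$$\limsup_{h\to0}\big|P(\lfloor tN\rfloor)-F_{\xi,\varepsilon}(t,\Omega)\big|\le C\big[\eta^2+C_\eta\varepsilon^2+\delta+\operatorname{Prob}(\beta_\varepsilon\ge\delta/T)\big].$$
Let $\varepsilon\to0$, then $\delta\to0$, then $\eta\to0$. It follows that $P(\lfloor tN\rfloor)$ and $F_{\xi,\varepsilon}$ both converge, to the same limit.

This holds along every sequence with convergent $\Omega$, and $|P(n+1)-P(n)|\le1/N$. Continuity of $F_\xi$ and the uniformity in Eq. (5) follow.

For uniformly distributed $\alpha_0$, replace $\mu_0$ by Lebesgue measure and $\eta^2$ by $\eta$. The term $\delta$ becomes $C_\eta\delta$, and the argument is otherwise unchanged.

**Step 6: properties of $F_\xi$.** Invariance of $\mu$ gives
$$P(n)-P(n+1)=\mu\{x_0\in H,\ x_1,\dots,x_n\notin H\}.$$
The right side is nonincreasing in $n$, so $F_\xi$ is convex.

Apply Lemma 2 with $m=j\le n$ and $n/N$ small. Among orbits with $\alpha_0\in[\eta,\pi-\eta]$, the event $x_0,x_j\in H$ has measure at most $2/N^2$. Thus
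$$1-\eta^2-2n/N\le N[P(n)-P(n+1)]\le1,$$
which gives $F_\xi=1-t+o(t)$.

Finally, let $\xi=a/b$ in lowest terms, and choose $a'\equiv a\pmod b$ coprime to $2b$. Multiply $M$ on the left by an element of $SL(2,\mathbb Z)$ congruent to $\operatorname{diag}(a'^{-1},a')$ modulo $2b$. This preserves Haar measure and turns the model for $1/b$ into the model for $a/b$. ∎

## Appendix C: Proof of Theorem 2

We use Moser's small twist theorem [15]. Consider an analytic annulus map
$$\vartheta\mapsto\vartheta+\lambda+\delta[b(r)+R_1],\qquad r\mapsto r+\delta R_2,$$
with $0<\delta\le1$ and $b'\ne0$. Suppose that every closed curve winding around the annulus meets its image. If $R_1$ and $R_2$ are small enough on a complex neighborhood, with a threshold independent of $\lambda$ and $\delta$, then the map has an invariant curve winding around the annulus. In our applications, the intersection property follows from the preservation of area.

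**Survivors are resonant.** Fix $\tau>0$, and take $n_1=\lfloor\delta/\sqrt B\rfloor$ with $\delta\le\tau$ small. By Lemma 1(a), if an orbit survives $n_1$ collisions, then the rotation by $\omega=\alpha_0/\pi$ avoids an arc of length $w/2$ for $n_1$ steps.

Dirichlet's theorem gives $q\le\lceil4/w\rceil$ and $p$ with $|q\omega-p|\le w/4$. Every $q$th iterate advances by this amount, so it cannot jump over the arc. Hence $|q\omega-p|\le C/n_1$. All survivors thus satisfy $|\omega-p/q|\le R\sqrt B$ for one of finitely many fractions, with $R$ independent of $B$. The fractions $0$ and $1$ contribute measure $O(B)$.

**Averaging.** For any other such fraction, write $\alpha_0/\pi=p/q+\sqrt B\,v_0$ and $x_n=np/q+\psi_n$. Then
$$d\mu=\sqrt B\,\big[\tfrac\pi2\sin(\pi p/q)+o(1)\big]\,d\psi_0\,dv_0 .$$
By Eq. (2),
$$\psi_n=\psi_0+n\sqrt B\,v_0-\frac{2B}\pi\sum_{j<n}(n-j)f(jp/q+\psi_j)+O(\sqrt B).$$
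As $B\to0$, every limit path in the time $n\sqrt B$ has a Lipschitz derivative. By Eq. (A5), it solves Eq. (6) inside each well.

Except at the energy of the well boundaries, a path crosses these boundaries with nonzero velocity, so the limit is unique. If it enters the open set $H_q$, one of $q$ consecutive collisions falls in the hole. If it keeps a positive distance from $H_q$, the orbit survives. The remaining initial data have zero area.

Fractions with $q\ge1/w$ contribute nothing, and $[0,1)$ contains $q$ copies of $[0,1/q)$. Dominated convergence, with $R$ large, gives $B^{-1/2}P(\lfloor\tau/\sqrt B\rfloor)\to G(\tau)$. The function $G$ is continuous, because each value of the exit time is taken on a set of zero area.

**Infinite time.** A trajectory of Eq. (6) avoids $H_q$ forever only if it oscillates in one well with amplitude at most $d$. The area filled by these oscillations is given by Eq. (8).

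The amplitude of $2\pi(\psi-x^*)$ is at most $\pi/2$, and $\nu_q^2>8/\pi$. All periods are therefore less than $4\mathbf K(1/\sqrt2)\sqrt{\pi/8}<5$, where $\mathbf K$ is the complete elliptic integral. A rotating trajectory covers the distance $1/q\le2/Q$ within this time as well. This proves (ii).

By Eqs. (A4) and (A5), the $q$th iterate of the frozen map is the time-$q\sqrt B$ map of the pendulum, up to an analytic error $O(B)$. The frequency of the pendulum has nonzero derivative with respect to the action. For small $B$, Moser's theorem with $\delta=\sqrt B$ gives an invariant curve near any prescribed oscillation of amplitude less than $d$.

The disc bounded by this curve and its images avoid the corners and the hole. Hence $\liminf B^{-1/2}P(\infty)\ge G(\infty)$. Since $P$ is monotone and $G$ is continuous, Eq. (7) follows.

**Asymptotics.** As $\tau\to0$ the bounded force is negligible. Straight trajectories that stay in an interval of length $1/q-w$ for a time $\tau$ fill the area $(1/q-w)^2/\tau$. This gives the formula for $A(h)$.

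Möbius inversion gives $S_q=\varphi(q)+O(\sqrt q)$, where $\varphi$ is Euler's function. The mean of $\varphi(q)/q$ is $6/\pi^2$. Therefore
$$A(h)\sim\frac6{\pi^2w}\int_0^1(1-y)^2\,dy=\frac4{\pi h},$$
which completes (i).

For large $q$, each term of Eq. (8) is asymptotic to $\sqrt{8\pi}\,d^2$. Put $y=qw$, and let $D/q$ be the distance from $x^*$ to $\xi+\mathbb Z/q$. Then $qd=\min\{q/2Q,\,(D-y/2)_+\}$.

The classes $q$ odd, $q\equiv2$ and $q\equiv0\pmod4$ carry the fractions $2/3$, $1/6$ and $1/6$ of the mean of $\varphi(q)/q$. Hence
$$G(\infty)\sim\frac{6\sqrt{8\pi}}{\pi^2w}\,I=\frac{24\,I}{h}\sqrt{\frac2\pi},$$
where $I$ is the weighted mean over the classes of $\sum_{x^*}\int_0^1(qd)^2dy$. The values of this sum are as follows.

| $\xi$ | $q$ odd (two wells) | $q\equiv2$ | $q\equiv0$ | $I$ |
|---|---|---|---|---|
| $1/2$ | $1/48$ ($D=\frac14,\frac14$) | $1/12$ ($D=\frac12$) | $1/12$ ($D=\frac12$) | $1/24$ |
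| $3/4$ | $1/24$ ($D=0,\frac12$) | $0$ ($D=0$) | $1/12$ ($D=\frac12$) | $1/24$ |
| irrational | $11/384$ | $1/48$ | $1/48$ | $5/192$ |

In the last row, $D$ is uniformly distributed on $[0,\frac12]$. To see this, expand $\varphi(q)/q$ with the Möbius function and apply Weyl's theorem on each arithmetic progression. This proves (iii). ∎

## Appendix D: Proof of Theorem 3

Put $\tau_1=c_0\min(1,\Omega_\infty)$, where $c_0$ is a small absolute constant. Consider the reduced fractions $p/q\in[\frac14,\frac34]$ with $q$ odd and $\tau_1\le q\sqrt B\le2\tau_1$. For small $B$ there are at least $c\,\tau_1^2/B$ of them.

**Good fractions.** Let $\|\cdot\|$ denote the distance to the nearest integer. Call $p/q$ good if
$$\Sigma(p,q):=\sum_{0<l<q/2}\frac1{l\,\|2lp/q\|^2}\le Kq .$$
For each such $l$, the sum of $\|2lp/q\|^{-3/2}$ over $p$ coprime to $q$ is at most $Cq^{3/2}$. Therefore $\sum_p\Sigma(p,q)^{3/4}\le Cq^{7/4}$, and at most $CK^{-3/4}q$ numerators are not good. We fix an absolute $K$ so large that at least half of our fractions are good.

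For a good fraction, choose the well center $x^*\in\{1/(4q),\,3/(4q)\}$ that is at distance at least $1/(4q)$ from $\xi+\mathbb Z/q$. Every $x_j^0$ is then at distance at least $1/(4q)$ from both corners and from the center of the hole.

**The return map.** Goodness implies $\|2lp/q\|\ge(lKq)^{-1/2}$. So for each fixed $l\ne0$, the partial sums of $e(2ljp/q)$ are $o(q)$. By Weyl's criterion, the partial sums of $f(x_j^0)$ and of $g(x_j^0)-2/\pi$ over $j<n\le q$ are $o(q)$, uniformly over good fractions.

Summation by parts and Gronwall's inequality now show that the first $n\le q$ steps of Eq. (A4) differ by $o(1)$ from the time-$n\sqrt B$ flow of
$$y'=2V,\qquad V'=-\tfrac4\pi\sin y .$$
This holds uniformly on a complex neighborhood of the origin.

At time $q\sqrt B$, the linear part of this flow is a rotation by an angle in a compact subset of $(0,\pi/2)$. Its first Birkhoff coefficient is nonzero, because the frequency of a pendulum decreases quadratically with the amplitude. The frozen return map therefore has an elliptic fixed point at distance $o(1)$ from the origin, with normal form
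$$z\mapsto z\,e^{i(\lambda+b|z|^2)}+O(|z|^4).$$
Here $b$ is bounded away from zero and the remainder is uniform.

Put $|z|=\rho r$ with $1\le r\le2$. Moser's theorem applies with $\delta=|b|\rho^2$ and $R_1,R_2=O(\rho)$. It gives an invariant disc of radius comparable to $\rho$, for every $\rho$ below a threshold that depends only on $\tau_1$.

**Location of the periodic orbit.** We must improve the bound $o(1)$ to a small multiple of $1/q$. Let $y^*=\max_j|y_j|=o(1)$ along the periodic orbit. Let $\chi_j$ be the $q$-periodic sequence of mean zero with
$$\chi_{j+2}-2\chi_{j+1}+\chi_j=-4Bf(x_j^0).$$
As a function of $2jp\bmod q$, the sequence $f(x_j^0)$ has mean zero and bounded total variation. Its discrete Fourier coefficients are thus $O(1/|l|)$, and
$$\max_j|\chi_j|\le CB\,\Sigma(p,q)\le CBq .$$

By Eq. (A4), the quantity $2\sqrt B\,V_j-(\chi_{j+1}-\chi_j)$ changes by $O(By^*+B^2)$ at each step. The increments of $y_j-\chi_j$ therefore equal a constant plus $O(qBy^*+B)$. They sum to zero over a period, so the constant obeys the same bound. Hence the oscillation of $y_j$ is at most $C(q^2By^*+qB)$.

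Summing the second line of Eq. (A4) over a period gives $\sum_jg(x_j^0)\,y_j=O(q\,y^{*2}+qB)$. Since $g\ge0$ and $\sum_jg(x_j^0)\ge q/2$, we obtain
$$y^*\le C(\tau_1^2y^*+qB+y^{*2}).$$
For small $c_0$, this gives $y^*\le CqB\le C\tau_1^2/q$.

**The trapped measure.** Take $\rho=c_1/q$, with $c_1$ a small absolute constant. The first $q$ steps of Eq. (A4) have bounded derivatives. So the invariant disc and all its images satisfy $|x_j-x_j^0|\le1/(8q)$, and they consist of true billiard orbits. For small $c_0$ we have $q<N/4$, so these orbits never meet the hole.

The $q$ images of the disc lie in different wells, and each has $\mu$-measure at least $c\sqrt B/q^2$. Islands of different fractions are disjoint, since their rotation numbers differ. Summing over the good fractions,
$$P(\infty)\ge c\,\frac{\tau_1^2}{B}\cdot\frac{B}{\tau_1}=c\,\tau_1$$
for all sufficiently small $B$ along the sequence. ∎

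### Comparison with the Literature

The sum $A(h)$ is the amplitude of Bunimovich and Dettmann for the circle [3], written with time counted in collisions. Its small-hole limit gives $P\simeq2N/(\pi^2n)$, in agreement with the tail of $F_\xi(t,0)$ [13]. For $q=2$, Eq. (6) gives the frequency $2\sqrt B$ per collision. This agrees with the trace $2-4B$ per collision of the horizontal period-two orbit.

Several ideas used above come from earlier work. The description of rotations by random lattices, which is the case $\Omega=0$ of Theorem 1, is due to Marklof, Strömbergsson and Dettmann [5,6,16]. Series over the dual lattice like Eq. (3) appear in the work of Dolgopyat and Fayad on ergodic sums [17]. Borgonovi, Casati and Li modeled a nearly circular stadium by a discontinuous standard map [18], and Ashwin studied the elliptic sawtooth map [19], which Eq. (4) resembles.

To our knowledge, the limit law for $\Omega>0$, the function $G$ with its validity up to infinite time, and the uniform lower bound on the islands are new.
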